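\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\H{{\rm H}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\Ker{{\rm Ker}}
\def\Sel{{\rm Sel}}
\def\Sha{{\rm Sha}}
\def\loc{{\rm loc}}
\def\ab{{\rm ab}}
\def\AGL{{\rm AGL}}
\def\bS{{\bf S}}
\def\bA{{\bf A}}
\def\L{{\cal L}}
\def\e{\varepsilon}

\title{Kummer varieties and twists of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Hasse principle for Kummer varieties whose rational points can only come from quadratic twists of even rank. Assuming the finiteness of Shafarevich--Tate groups and a form of Schinzel's hypothesis with Frobenius conditions, we prove it for all Kummer varieties attached to 2-coverings of the Jacobian of $y^2=f(x)$, where $f$ has odd degree and symmetric or alternating Galois group. No condition on reduction or parity is imposed. When the Galois group is the affine group of a prime field, the usual hypothesis of Schinzel suffices. We also treat products of Jacobians, and K3 surfaces attached to two 2-coverings of the same elliptic curve.
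\end{abstract}

\section{Introduction}

Skorobogatov conjectured that Manin's obstruction \cite{Ma} accounts for all failures of the Hasse principle on K3 surfaces over number fields. Much of the evidence comes from Kummer surfaces, where the question can be translated into one about quadratic twists. Let $A$ be an abelian variety over a number field $k$, let $Y$ be the 2-covering of $A$ given by a class $\alpha\in\H^1(k,A[2])$, and let $X$ be the Kummer variety attached to $Y$. A $k$-point of $X$ outside the exceptional divisor comes from a $k$-point of a quadratic twist $Y^d$. Such a point exists precisely when $\alpha$ lies in the image of $A^d(k)$.

Skorobogatov and Zarhin \cite[Cor.~5.2]{SZ} showed that there is no Brauer--Manin obstruction to the Hasse principle on $X$ when $A$ is a product of Jacobians of curves $y^2=f_i(x)$ of odd degree, with large and independent Galois groups. It is natural to ask whether these varieties have rational points as soon as they have points everywhere locally.

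Under additional hypotheses this is known, by a method of Swinnerton-Dyer \cite{SD} developed for Kummer varieties in \cite{SSD,HS,H,Mo}. These results assume the finiteness of Shafarevich--Tate groups. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} have recently removed that assumption for products of elliptic curves over $\Q$, using the results on the Birch and Swinnerton-Dyer conjecture announced by OpenAI. The method looks for a twist on which every simple factor of $A$ has rank one. It therefore needs a local hypothesis, typically an auxiliary prime of bad reduction, which makes odd ranks available.

There are two situations in which a twist of rank one cannot help. The first is when all twists for which $Y^d$ is everywhere locally soluble have even rank. For an abelian surface with good reduction everywhere, every quadratic twist has root number $+1$, so this is expected to happen for all 2-coverings at once. The second is when $A=E\times E$ and the two components of $\alpha$ are independent. In both cases one has to produce twists of rank at least two, and these are expected to be rare.

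The aim of this paper is to deal with both situations in rank two. We work under two unproved assumptions. Hypothesis (F) is the finiteness of the 2-primary Shafarevich--Tate groups of the quadratic twists of the simple factors of $A$. Hypothesis (H$^+$), stated in Section \ref{primes}, is Schinzel's Hypothesis (H) for one polynomial, together with a condition on the Frobenius element of the prime that it produces.

\smallskip

\noindent{\bf Corollary \ref{single}} {\em Let $f(x)\in k[x]$ be separable of odd degree $m\geq5$, and let $X$ be the Kummer variety attached to any $2$-covering of the Jacobian of $y^2=f(x)$. Assume {\rm (F)}. Then $X$ satisfies the Hasse principle in each of the following cases:

{\rm (i)} the Galois group of $f$ is $\bS_m$ or $\bA_m$, and {\rm (H$^+$)} holds;

{\rm (ii)} $m$ is prime, the Galois group of $f$ is $\AGL_1(\F_m)$, and {\rm (H)} holds.}

\smallskip

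Part (i) answers the above question, conditionally, for all the varieties of \cite[Cor.~5.2]{SZ} with one factor. It follows from Theorem \ref{main}, which concerns products and requires no parity condition on one of the factors. Another consequence is the Hasse principle for all surfaces $z^2=f(x)g(y)$, where $f$ and $g$ are quartics with joint Galois group $\bS_4\times\bS_4$ that both have a root in some real completion of $k$; see Corollary \ref{real}. For the square of an elliptic curve we obtain the following.

\smallskip

\noindent{\bf Corollary \ref{square}} {\em Let $E$ be an elliptic curve over $k$ with $\Gal(k(E[2])/k)=\bS_3$, which has reduction type ${\rm I}_1$ at a prime $w\nmid 2$. Assume {\rm (F)} and {\rm (H$^+$)}. Then the Hasse principle holds for the Kummer surface attached to any pair of linearly independent classes in $\H^1(k,E[2])$ unramified at $w$. Any two elements of $\Sha(E)[2]$ are split by a common quadratic extension of $k$.}

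\smallskip

The idea is to aim for a Selmer group of dimension two and to supply one of the two points by hand. We first cut down the Selmer groups by twisting at auxiliary primes, as in \cite{MR,HS}. We then complete the twist to one of the form $d=f(\lambda)$. This twist carries a visible point, and the Cassels--Tate pairing forces $\alpha$ to come from a second one.

Combining a visible point with parity to obtain twists of rank two goes back to Gouv\^ea and Mazur \cite{GM}. The use of prime values to control Selmer groups in a pencil is due to Swinnerton-Dyer \cite{SD}, see also \cite{CSS}. Koymans and Pagano \cite{KP} and Zywina \cite{Zy} combine visible points with descent to determine ranks exactly. What is new here is that the remaining class in the Selmer group can be prescribed in advance.

All our results on rational points are conditional. Hypothesis (H$^+$) implies (H) for one polynomial, and we do not know how to deduce it from (H). We do not settle the question for all products in \cite[Cor.~5.2]{SZ}: the case of two or more distinct factors of even parity remains open. Remark 2 explains why a positive answer should not be expected in every dimension.

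\section{Selmer groups attached to local twists}\label{selmer}

Let $k$ be a number field. We call a separable polynomial $f(x)\in k[x]$ of odd degree $m\geq 3$ {\em admissible} if its Galois group $G$, as a permutation group of the roots, is $\bS_m$, or $\bA_m$ with $m\geq5$, or $\AGL_1(\F_m)$ with $m$ prime. Put $r=2$ if $G=\bA_m$, and $r=1$ otherwise.

Let $V$ be the 2-torsion subgroup of the Jacobian of $y^2=f(x)$. The permutation module on the roots is $V\oplus\F_2$. Thus for $g\in G$ the dimension of $V/(g-1)V$ is one less than the number of orbits of $g$. It is even exactly when $g$ is an even permutation.

\begin{lem}\label{groups}
Let $f$ be admissible, and let $G_\theta$ be the stabiliser of a root $\theta$.

{\rm (i)} The $G$-module $V$ is absolutely simple, and $\H^1(G,V)=0$.

{\rm (ii)} The commutator subgroup $[G,G]$ contains an $m$-cycle.

{\rm (iii)} The group $G^\ab$ is cyclic of order dividing $m-1$. Its squares are the classes of the even permutations.

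{\rm (iv)} There is an element $s\in G_\theta$ with $\dim V/(s-1)V=r$, and with the following properties. If $r=1$, then $G_\theta^\ab\to G^\ab$ is an isomorphism. If $r=2$, then $s\in[G_\theta,G_\theta]$, and the subspace $I=\sum_{g\in G_\theta}(g-1)V$ is not contained in $(s-1)V$.
\end{lem}
{\em Proof.} For $\bS_m$ and $\bA_m$ part (i) is in the proof of \cite[Thm.~5.1]{SZ}. For $\AGL_1(\F_m)$ the restriction of $V\otimes\overline\F_2$ to the subgroup of translations is the sum of its $m-1$ non-trivial characters, and $G$ permutes them transitively. This gives absolute simplicity. The translations form a normal subgroup of odd order without invariants in $V$, so $\H^1(G,V)=0$. Parts (ii) and (iii) are clear.

If $r=1$ we take for $s$ an $(m-1)$-cycle. If $r=2$ we take a product of two disjoint cycles of length $(m-1)/2$. It lies in the commutator subgroup of $\bA_{m-1}$, also when $m=5$. As a $G_\theta$-module, $V$ is the permutation module on the roots other than $\theta$, and $I$ is its zero sum subspace. The sum of two basis vectors from different cycles of $s$ is in $I$ but not in $(s-1)V$. $\Box$

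\medskip

We now fix admissible polynomials $f_1,\ldots,f_n$ whose splitting fields are linearly disjoint over $k$. We write $m_i$, $G_i$, $r_i$, $V_i$, $s_i$ for the objects attached to $f_i$, and $\Delta_i$ for its discriminant. Let $A_i$ be the Jacobian of $y^2=f_i(x)$. For every quadratic twist we identify $A_i^d[2]$ with $V_i$.

\begin{lem}\label{cheb}
Let $W_i\subset\H^1(k,V_i)$ be finite subgroups. Let $\Omega$ be the smallest extension of $k$ which splits all $f_i$ and kills all $W_i$. Then
$$\Gal(\Omega/k)\cong\prod_{i=1}^n\big(\Hom(W_i,V_i)\rtimes G_i\big),\qquad \Gal(\Omega/k)^\ab=\prod_{i=1}^nG_i^\ab.$$
If $q$ is unramified in $\Omega$ and has Frobenius element $(h_i,g_i)_i$, then the localisation of $x\in W_i$ at $q$ is the class of $h_i(x)$ in $\H^1_{\rm nr}(k_q,V_i)=V_i/(g_i-1)V_i$.
\end{lem}
{\em Proof.} Choose cocycles representing a basis of each $W_i$. They embed $\Gal(\Omega/k)$ into the displayed product. Let $\Omega_0$ be the compositum of the splitting fields, with Galois group $G=\prod G_i$. Lemma \ref{groups} (i) gives $\H^1(G,V_i)=0$, so $W_i$ injects into $\Hom(\Gal(\Omega/\Omega_0),V_i)$.

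The image of $\Gal(\Omega/\Omega_0)$ in $\prod\Hom(W_i,V_i)$ is a $G$-submodule. The $V_i$ are absolutely simple and pairwise non-isomorphic. Hence a proper submodule is annihilated by evaluation at a non-zero element of some $W_i$, which is excluded. The remaining statements follow. $\Box$

\medskip

Throughout, $S$ denotes a finite set of places of $k$. We assume that it contains the archimedean places and the primes whose residue field has characteristic 2 or at most $1+\max m_i$ elements. Outside $S$ the $f_i$ are to be integral, with leading coefficient and discriminant units. We also assume that the decomposition groups of the primes in $S$ generate $\prod G_i^\ab$.

A {\em local twist} is a family $\delta=(\delta_v)_{v\in S}$, where $\delta_v\in k_v^*/k_v^{*2}$. It need not come from an element of $k^*$ which is a unit outside $S$. An {\em extension} of $\delta$ is a local twist for a larger set, with the same components in $S$.

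Let $\L_i(\delta_v)\subset\H^1(k_v,V_i)$ be the image of $A_i^{\delta_v}(k_v)$ under the Kummer map. It is its own annihilator for the local Tate pairing. Define
$$\Sel_i(\delta)=\{x\in\H^1(k,V_i)\mid x_v\in\L_i(\delta_v)\text{ for }v\in S,\ x\text{ is unramified outside }S\}.$$
Define $\eta_i(\delta)$ and the {\em parity} $\e_i(\delta)$ in $\Z/2$ by
$$(-1)^{\eta_i(\delta)}=\prod_{v\in S}(\delta_v,\Delta_i)_v,\qquad \e_i(\delta)=\dim\Sel_i(\delta)+\eta_i(\delta),$$
where $(\ ,\ )_v$ is the Hilbert symbol. Extending $\delta$ by units changes none of these. If $\delta$ comes from $d\in k^*$ which is a unit outside $S$, then $\Sel_i(\delta)$ is the 2-Selmer group $\Sel_2(A_i^d)$, and $\eta_i(\delta)=0$.

\begin{lem}\label{step}
Let $q\notin S$ be a prime with Frobenius element $g_i\in G_i$. Let $\delta'$ be an extension of $\delta$ to $S\cup\{q\}$ such that $\delta'_q$ has odd valuation. Write $U_i=V_i/(g_i-1)V_i$, and let $\loc:\Sel_i(\delta)\to U_i$ be the localisation at $q$. Then $\Ker(\loc)\subset\Sel_i(\delta')$, and
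$$\dim\big(\Sel_i(\delta')/\Ker(\loc)\big)\leq\dim U_i-{\rm rk}(\loc).$$
Moreover, $\eta_i(\delta')=\eta_i(\delta)+\dim U_i$.
\end{lem}
{\em Proof.} The inertia group at $q$ acts by $-1$ on the 2-primary torsion of the twist of $A_i$ by $\delta'_q$. Hence $\L_i(\delta'_q)$ is the image of the $k_q$-rational points of order dividing 2, and its non-zero elements are ramified. Thus $\L_i(\delta'_q)$ and $U_i=\H^1_{\rm nr}(k_q,V_i)$ are complementary subspaces, in perfect duality with each other.

The kernel of $\Sel_i(\delta')\to\L_i(\delta'_q)$ is $\Ker(\loc)$. A class in $\Sel_i(\delta')$ and a class in $\Sel_i(\delta)$ pair trivially at every place other than $q$. By reciprocity they also pair trivially at $q$. This gives the inequality. Finally, $(\delta'_q,\Delta_i)_q$ is the sign of $g_i$. $\Box$

\begin{prop}\label{cut}
Let $\delta$ be a local twist, and let $W_i\subset\Sel_i(\delta)$ be subspaces. There is an extension $\delta'$ of $\delta$ such that for every $i$ we have
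$$W_i\subset\Sel_i(\delta'),\qquad \dim(\Sel_i(\delta')/W_i)<r_i,\qquad \e_i(\delta')=\e_i(\delta).$$
\end{prop}
{\em Proof.} Suppose that $W_i$ has codimension at least $r_i$ in $\Sel_i(\delta)$ for some $i$. By Lemma \ref{cheb} and Chebotarev's theorem there is a prime $q\notin S$ with the following properties. Its Frobenius element is $s_i$ in $G_i$, and an $m_j$-cycle in $G_j$ for $j\not=i$. The map $\loc:\Sel_i(\delta)\to V_i/(s_i-1)V_i$ is surjective and kills $W_i$.

Extend $\delta$ by a uniformiser at $q$. By Lemma \ref{step} the group $\Sel_i(\delta)$ is replaced by $\Ker(\loc)$. Its dimension drops by $r_i$, while $\eta_i$ changes by $r_i$, so $\e_i$ is unchanged. For $j\not=i$ nothing changes, because $U_j=0$. We conclude by induction. $\Box$

\medskip

The next lemma is the only place where (F) is used.

\begin{lem}\label{CT}
Assume {\rm (F)}, and let $d\in k^*$. If the image of $A_i^d(k)$ has codimension at most $1$ in $\Sel_2(A_i^d)$, then it is all of $\Sel_2(A_i^d)$. If this group is non-zero, then $A_i^d(k)$ is Zariski dense in $A_i^d$, of rank $\dim\Sel_2(A_i^d)$.
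\end{lem}
{\em Proof.} The curve $dy^2=f_i(x)$ has a $k$-point at infinity, so the Cassels--Tate pairing on $\Sha(A_i^d)$ is alternating \cite{PS}. By (F) it is non-degenerate on the 2-primary part. Hence $\Sha(A_i^d)[2]$ has even dimension, and so is zero. Since $V_i$ is simple, $A_i^d$ is simple over $k$ and has no $k$-point of order 2. This gives the last statement. $\Box$

\section{Prime values with Frobenius conditions}\label{primes}

Let $P(x)\in k[x]$ be monic and irreducible. Let $K=k(\theta)$, where $P(\theta)=0$, and let $\Omega/K$ be a finite Galois extension. Let $S$ be a finite set of places of $k$ containing the archimedean places, the primes ramified in $\Omega$, the primes at which $P$ is not integral or has inseparable reduction, and the primes whose residue field has at most $\deg P$ elements.

For each finite $v\in S$ let $\lambda_v\in k_v$ be such that $P(\lambda_v)\not=0$. Put
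$$\kappa=\prod_w(\lambda_v-\theta,\Omega/K)_w\in\Gal(\Omega/K)^\ab,$$
where $w$ runs over the primes of $K$ above the finite places $v\in S$. The local Artin symbol is normalised so that a uniformiser goes to the arithmetic Frobenius element.

\smallskip

\noindent{\bf Hypothesis (H$^+$)} {\em Let $\sigma\in\Gal(\Omega/K)$ have image $\kappa^{-1}$ in $\Gal(\Omega/K)^\ab$. Then there is an element $\lambda\in k$ such that

{\rm (a)} $\lambda$ is integral outside $S$, arbitrarily close to $\lambda_v$ at the finite places $v\in S$, and arbitrarily large and positive at the real places;

{\rm (b)} $P(\lambda)$ is a unit at all primes outside $S$ except for one prime $p$, where it is a uniformiser;

{\rm (c)} the prime $\pi$ of $K$ above $p$ which divides $\lambda-\theta$ has Frobenius element conjugate to $\sigma$.}

\smallskip

By an observation of Serre \cite[Lemma 4.1]{CTSD}, Schinzel's Hypothesis (H) implies the existence of $\lambda$ satisfying (a) and (b). For such $\lambda$, Artin reciprocity shows that the Frobenius element of $\pi$ has image $\kappa^{-1}$ in $\Gal(\Omega/K)^\ab$. Therefore {\em when $\Omega/K$ is abelian, the conclusion of {\rm (H$^+$)} follows from {\rm (H)}}. In general (H$^+$) asserts that reciprocity is the only constraint on this Frobenius element.

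The prime $\pi$ has degree one over $k$. So if $\Omega$ is Galois over $k$, then $\sigma$ is also a Frobenius element for $p$.

\section{Kummer varieties attached to products of Jacobians}

We keep the notation of Section \ref{selmer}. Let $A=\prod A_i$, with $\dim A\geq2$. Let $Y=\prod Y_i$ be the 2-covering given by classes $\alpha_i\in\H^1(k,V_i)$, and let $X$ be the Kummer variety attached to $Y$. We assume that $S$ contains the primes where some $\alpha_i$ is ramified.

We call a local twist $\delta$ {\em soluble} if $\alpha_i\in\Sel_i(\delta)$ for all $i$. This means that $Y^{\delta_v}(k_v)\not=\emptyset$ for all $v\in S$. If $X$ is everywhere locally soluble, then a soluble local twist exists. Indeed, $X$ is smooth, so it has a $k_v$-point outside the exceptional divisor, and this point lifts to a quadratic twist of $Y$ over $k_v$.

\begin{theo}\label{main}
Assume {\rm (F)} and {\rm (H$^+$)}. Suppose that all $\alpha_i$ are non-zero, and that there is a soluble local twist $\delta$ such that $\e_i(\delta)$ is odd for $i\geq2$. Then there is $d\in k^*$ such that $Y^d(k)$ is Zariski dense in $Y^d$. In particular, $X(k)$ is Zariski dense in $X$.

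The rank of $A_i^d(k)$ is $1$ if $\e_i(\delta)$ is odd, and $2$ otherwise. If $n=1$ and $G_1=\AGL_1(\F_{m_1})$, then {\rm (H$^+$)} can be replaced by {\rm (H)}.
\end{theo}
{\em Proof.} Write $m=m_1$ and $f_1=cP$, where $P$ is monic. As $m$ is odd, after rescaling the variable $x$ and enlarging $S$ we can assume that $c$ has the same sign as $\delta_v$ at each real place $v$.

Apply Proposition \ref{cut} with $W_i=\langle\alpha_i\rangle$, and denote the resulting local twist again by $\delta$. If $r_i=2$, then $\Delta_i$ is a square, so $\eta_i=0$. It follows that for every $i$ with $\e_i$ odd we have
$$\Sel_i(\delta)=\langle\alpha_i\rangle,\qquad\eta_i(\delta)=0.$$
If $\e_1$ is even, there are two possibilities:

\smallskip

(I) $r_1=1$, \ $\Sel_1(\delta)=\langle\alpha_1\rangle$, \ $\eta_1(\delta)=1$;

(II) $r_1=2$, \ $\Sel_1(\delta)=\langle\alpha_1,\beta\rangle$ has dimension 2, \ $\eta_1(\delta)=0$.

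\smallskip

Choose representatives $a_v\in k_v^*$ of the $\delta_v$, and let $a$ be the id\`ele with these components in $S$ and $1$ elsewhere. Let $\rho(a)=(\rho_i(a))\in\prod G_i^\ab$ be its Artin symbol. By Lemma \ref{groups} (iii), $\rho_i(a)$ is a square if and only if $\eta_i(\delta)=0$. By our choice of $S$, multiplying the $a_v$ by squares changes $\rho(a)$ by an arbitrary square. So we can arrange that $\rho_i(a)=1$ whenever $\eta_i(\delta)=0$, and that $\rho_1(a)$ is the class of $s_1^{-1}$ in case (I).

\medskip

{\em Step 1. The case when $\e_1$ is odd.} Here $\rho(a)=1$. Let $R$ be a ray class field of $k$ for a modulus supported on $S$, including the real places, and so divisible that the corresponding local units are squares. The $m_i$-cycles lie in the commutator subgroups. Hence there is a prime $p\notin S$ whose Frobenius element is an $m_i$-cycle in each $G_i$, and is the Artin symbol of $a^{-1}$ in $\Gal(R/k)$.

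By class field theory there is $d\in k^*$ with class $\delta_v$ at each $v\in S$, which is a uniformiser at $p$ and a unit elsewhere. Lemma \ref{step} gives $\Sel_2(A_i^d)=\langle\alpha_i\rangle$ for all $i$. By Lemma \ref{CT} each $Y_i^d$ has a $k$-point, so is isomorphic to $A_i^d$, and its $k$-points are dense. This proves the theorem in this case, without using (H$^+$).

From now on $\e_1$ is even.

\medskip

{\em Step 2. The reciprocity constraint.} Let $\theta$ be a root of $P$, and let $K=k(\theta)$. Write $G_\theta\subset G_1$ for the stabiliser of $\theta$. In case (I) let $\Omega$ be the compositum of the splitting fields of the $f_i$. In case (II) let $\Omega$ be the field of Lemma \ref{cheb} for $W_1=\Sel_1(\delta)$ and $W_i=0$, $i\geq2$. In both cases $\Omega$ is unramified outside $S$, and $\Gal(\Omega/k)^\ab=\prod G_i^\ab$.

Let $e=2[\Omega:k]$. For each finite $v\in S$ put
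$$\lambda_v=c^{-1}a_vb_v^e,$$
where $b_v\in k_v^*$ is so large that $1-\theta/\lambda_v$ is an $e$-th power in $K\otimes_kk_v$. Taking norms and using that $m$ is odd, we get
\begin{equation}\label{class}
f_1(\lambda_v)\equiv c\lambda_v^m\equiv a_v\bmod k_v^{*2}.
\end{equation}

The element $\lambda_v-\theta$ has the same Artin symbols as $c^{-1}a_v$. At the real places $c^{-1}a_v$ is positive, and $c$ is a unit outside $S$. Since the inclusion of id\`eles corresponds to the transfer, we obtain
$$\kappa={\rm Ver}(\rho(a)),\qquad {\rm Ver}:\Gal(\Omega/k)^\ab\to\Gal(\Omega/K)^\ab.$$

\medskip

{\em Step 3. The choice of the last prime.} We define $\sigma\in\Gal(\Omega/K)$. For $i\geq2$ its component in $G_i$ is an $m_i$-cycle.

In case (I) the first component of $\sigma$ is $s_1$. By Lemma \ref{groups} (iv) the natural map $\Gal(\Omega/K)^\ab\to\Gal(\Omega/k)^\ab$ is an isomorphism. Its composition with the transfer is the $m$-th power map, which is the identity on $G_1^\ab$. Hence $\sigma$ has image $\kappa^{-1}$.

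In case (II) we have $\kappa=1$. By Lemma \ref{groups} (iv) we can choose $h\in\Hom(W_1,I)$ with $h(\alpha_1)=0$ and $h(\beta)\notin(s_1-1)V_1$. The first component of $\sigma$ is $(h,s_1)$. It lies in the commutator subgroup of $\Hom(W_1,V_1)\rtimes G_\theta$, which is $\Hom(W_1,I)\rtimes[G_\theta,G_\theta]$. So again $\sigma$ has image $\kappa^{-1}$.

Let $\lambda$ and $p$ be given by (H$^+$), and put
$$d=f_1(\lambda).$$
If $n=1$ and $G_1=\AGL_1(\F_m)$, then $\Omega/K$ is cyclic, so (H) suffices here. By (\ref{class}) and our normalisation of $c$, the element $d$ has class $\delta_v$ at every $v\in S$. It is a uniformiser at $p$ and a unit elsewhere. Thus $\Sel_2(A_i^d)=\Sel_i(\delta')$, where $\delta'$ is the extension of $\delta$ by $\delta'_p=d$. For $i\geq2$ Lemma \ref{step} gives $\Sel_2(A_i^d)=\langle\alpha_i\rangle$.

\medskip

{\em Step 4. The two points.} The curve $dy^2=f_1(x)$ contains the $k$-point $(\lambda,1)$. Let $\gamma\in\Sel_2(A_1^d)$ be the image of the divisor $(\lambda,1)-\infty$. Identify $\H^1(k,V_1)$ with the kernel of the norm $K^*/K^{*2}\to k^*/k^{*2}$. Then $\gamma$ is the class of $cd(\lambda-\theta)$, see \cite{Sch}. This element has valuation 1 at the primes of $K$ above $p$ other than $\pi$. Such primes exist, because $\pi$ is unramified and of degree one over $k$. Hence $\gamma$ is ramified at $p$.

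We claim that $\alpha_1$ is trivial at $p$, and that $\dim\Sel_2(A_1^d)\leq2$.

In case (I) the group $U_1$ at $p$ has dimension 1. The classes $\gamma$ and $\alpha_1$ pair trivially at all places other than $p$, hence also at $p$. The ramified class $\gamma_p$ pairs non-trivially with the generator of $U_1$, so $\alpha_1$ is trivial at $p$. The bound on the dimension follows from Lemma \ref{step}.

In case (II) the group $U_1$ has dimension 2. By the choice of $h$ the class $\alpha_1$ is trivial at $p$, while $\beta$ is not. Thus $\loc$ has rank 1 and kernel $\langle\alpha_1\rangle$, and Lemma \ref{step} gives the bound again.

Therefore
$$\Sel_2(A_1^d)=\langle\alpha_1,\gamma\rangle$$
has dimension 2, and $\gamma$ comes from a $k$-point. Lemma \ref{CT} now applies to every factor. It shows that each $Y_i^d$ has a Zariski dense set of $k$-points, and gives the stated ranks. The quotient by the involution is a dominant rational map from $Y^d$ to $X$, so $X(k)$ is dense. $\Box$

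\begin{cor}\label{single}
Let $f(x)\in k[x]$ be admissible of degree $m\geq5$, and let $X$ be the Kummer variety attached to any $2$-covering of the Jacobian of $y^2=f(x)$. Assume {\rm (F)}. Assume {\rm (H$^+$)} if the Galois group of $f$ is $\bS_m$ or $\bA_m$, and {\rm (H)} if it is $\AGL_1(\F_m)$. Then $X$ satisfies the Hasse principle.
\end{cor}
{\em Proof.} If $\alpha=0$, then the exceptional divisor above the origin has $k$-points. Otherwise apply Theorem \ref{main} with $n=1$, where the parity condition is empty. $\Box$

\begin{cor}\label{real}
Let $f,g\in k[x]$ be quartic polynomials such that the Galois group of $fg$ is $\bS_4\times\bS_4$. Suppose that $f$ and $g$ both have a root in $k_v$ for some real place $v$. Assume {\rm (F)} and {\rm (H$^+$)}. If the K3 surface $X$ with affine equation $z^2=f(x)g(y)$ is everywhere locally soluble, then $X(k)$ is Zariski dense in $X$.
\end{cor}
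{\em Proof.} The surface $X$ is attached to the product of the 2-coverings $u^2=f(x)$ and $u^2=g(y)$. Their classes are non-zero. The cubic resolvents have Galois group $\bS_3$ and linearly disjoint splitting fields. Let $\delta$ be a soluble local twist. If one of the two parities is odd, we number the factors so that it is $\e_2$, and apply Theorem \ref{main}.

Otherwise we change the sign of $\delta_v$. The new local twist is still soluble, because of the real roots. We check that both parities change.

If $\Delta_i<0$ in $k_v$, then $\H^1(k_v,V_i)=0$. So $\Sel_i$ is unchanged, and $\eta_i$ changes. If $\Delta_i>0$, then $\eta_i$ is unchanged. In terms of the three real roots of the cubic, in increasing order, $\L_i(1)$ and $\L_i(-1)$ are generated by the sign vectors $(+,-,-)$ and $(-,-,+)$. These lines are distinct. By the parity theorem for quadratic Selmer structures \cite[Thm.~3.9]{KMR}, replacing a local condition $\L$ by $\L'$ changes the dimension of the Selmer group by $\dim\L/(\L\cap\L')$ modulo 2. Thus $\e_i$ changes in this case too, and Theorem \ref{main} applies. $\Box$

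\section{Kummer surfaces attached to the square of an elliptic curve}

Let $E$ be an elliptic curve over $k$ with $\Gal(k(E[2])/k)=\bS_3$. We use Section \ref{selmer} with $n=1$ and $A_1=E$, and drop the index. Let $\alpha_1,\alpha_2\in\H^1(k,E[2])$ be linearly independent classes, unramified outside $S$, with 2-coverings $Y_1,Y_2$. Let $X$ be the Kummer surface attached to $Y_1\times Y_2$. A local twist $\delta$ is now called soluble if $\Sel(\delta)$ contains both classes. As before, one exists if $X$ is everywhere locally soluble.

\begin{theo}\label{two}
Assume {\rm (F)} and {\rm (H$^+$)}. If there is a soluble local twist $\delta$ with $\e(\delta)$ even, then there is $d\in k^*$ such that $E^d(k)/2=\langle\alpha_1,\alpha_2\rangle$. In particular, $X(k)$ is Zariski dense in $X$.
\end{theo}
{\em Proof.} The quotient of $Y_1$ by its involution is a conic, which is the same for all quadratic twists. It has points everywhere locally, so it is $\P^1_k$. Hence $Y_1^d$ has an equation $dy^2=Q(x)$, where $Q$ is a quartic. By Lemma \ref{cheb} the Galois group of $Q$ is $E[2]\rtimes\bS_3=\bS_4$. Its discriminant equals $\Delta$ modulo squares.

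By weak approximation on $\P^1_k$ we can choose the coordinate $x$ so that $Q=cP$, where $P$ is monic of degree 4 and $c$ has the sign of $\delta_v$ at each real place. Enlarge $S$, extending $\delta$ by units, so that $c$ is a unit outside $S$ and $S$ is as in Section \ref{primes} for $P$ and its splitting field $\Omega$.

By Proposition \ref{cut} we can assume that $\Sel(\delta)=\langle\alpha_1,\alpha_2\rangle$. Since $\e(\delta)$ is even, we have $\eta(\delta)=0$. For each finite $v\in S$ the curve $Y_1^{\delta_v}$ has a $k_v$-point, so there is $\lambda_v\in k_v$ such that $Q(\lambda_v)$ is non-zero and has class $\delta_v$.

Let $K=k(\theta)$, where $P(\theta)=0$. Then $\Gal(\Omega/K)=\bS_3$, and the maximal abelian subextension of $\Omega/K$ is $K(\sqrt\Delta)$. Viewing $\kappa$ as a sign, we have
$$\kappa=\prod_{v\in S\ {\rm finite}}(P(\lambda_v),\Delta)_v=\prod_{v\in S}(c\delta_v,\Delta)_v=(-1)^{\eta(\delta)}=1.$$
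So we can apply (H$^+$) with $\sigma$ a 3-cycle. Put $d=Q(\lambda)$. This element has class $\delta_v$ at each $v\in S$, and is a unit outside $S\cup\{p\}$.

The Frobenius element of $p$ acts on $E[2]$ with order 3. By Lemma \ref{step} we have $\Sel_2(E^d)=\langle\alpha_1,\alpha_2\rangle$. The curve $Y_1^d$ contains the $k$-point $(\lambda,1)$, so $\alpha_1$ comes from $E^d(k)$. The theorem follows from Lemma \ref{CT}. $\Box$

\begin{cor}\label{square}
Suppose that $E$ has reduction type ${\rm I}_1$ at a prime $w\nmid2$. Assume {\rm (F)} and {\rm (H$^+$)}. If $\alpha_1$ and $\alpha_2$ are unramified at $w$, then $X$ satisfies the Hasse principle. Any two elements of $\Sha(E)[2]$ are split by a common quadratic extension of $k$.
\end{cor}
{\em Proof.} If $\delta_w$ is a unit, then the twist of $E$ by $\delta_w$ has trivial component group. So $\L(\delta_w)$ is the unramified subgroup of $\H^1(k_w,E[2])$. Thus in a soluble local twist we can replace $\delta_w$ by either of the two classes of units, and the two choices give the same Selmer group. Since $\Delta$ has odd valuation at $w$, they give different values of $\eta$. One of them has even parity, and Theorem \ref{two} applies.

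For the last statement, lift the two elements to $\Sel_2(E)$. The lifts are unramified at $w$. If they are linearly dependent, we only need to split one curve of the form $y^2=Q(x)$, which is clear. Otherwise the first part of the proof gives $d$ such that $Y_1^d$ and $Y_2^d$ have $k$-points. Then $k(\sqrt d)$ splits both elements. $\Box$

\medskip

\noindent{\bf Remark 1} The last statement of Corollary \ref{square} does not require the two elements to be orthogonal for the Cassels--Tate pairing. Geometrically, it says that the torsor $Y_1\times Y_2$ has a point of degree at most 2, whereas its construction only provides a point of degree at most 4.

\medskip

\noindent{\bf Example} Let $m\equiv1\bmod4$ be a prime, and let $A$ be the Jacobian of $y^2=x^m-2$. Its dimension $g=(m-1)/2$ is even, and the Galois group of $x^m-2$ over $\Q$ is $\AGL_1(\F_m)$. Since $A$ has complex multiplication over $\Q(\mu_m)$, it has potentially good reduction everywhere.

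By weak approximation there are number fields $k$, linearly disjoint from the splitting field of $x^m-2$, over which $A$ has good reduction everywhere. Indeed, we prescribe large enough completions above 2 and $m$, and complete splitting at finitely many primes whose Frobenius elements meet every conjugacy class.

For a quadratic character $\chi$ of such a field $k$, the local root number of the twist of $A$ is $\chi_v(-1)^g=1$ at each finite place, and $(-1)^g=1$ at each archimedean place. So the Birch and Swinnerton-Dyer conjecture predicts that no quadratic twist of $A$ has odd rank. Nevertheless, by Corollary \ref{single}, hypotheses (F) and (H) imply the Hasse principle for the Kummer varieties attached to all 2-coverings of $A$ over $k$. For $m=5$ these are K3 surfaces.

\medskip

\noindent{\bf Remark 2} This remark is heuristic. Suppose that $A$ is a product of elliptic curves as in Theorem \ref{main}, and that $t$ of them have even parity for every soluble twist. A rational point of $X$ then requires a twist on which these $t$ curves all have rank at least two.

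The model of \cite{CKRS} predicts that a twist of even sign and conductor $N(d)$ has positive rank with probability $N(d)^{-1/4+o(1)}$. If these events are independent for the different curves, then for $t\geq5$ only finitely many twists qualify. One would then expect the Hasse principle to fail for some of the varieties in \cite[Cor.~5.2]{SZ}, although they have no Brauer--Manin obstruction. This is the analogue for the Hasse principle of the tension with \cite{HP} discussed in \cite{SZ}. Theorem \ref{main} shows, under our hypotheses, that no such failure occurs for $t\leq1$, provided the other factors can be made odd simultaneously.

\end{document}
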